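\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\paraL}{\mathrm{para}\text{-}\mathrm{L}}
\newcommand{\betaL}{\#\mathrm{para}_{\beta}\mathrm{L}}
\newcommand{\MC}[1]{p\text{-}\#\mathrm{MC}(#1)}
\newcommand{\Hom}[1]{p\text{-}\#\mathrm{Hom}(#1)}
\newcommand{\Reach}{p\text{-}\#\mathrm{Reach}}
\newcommand{\pdet}{p\text{-}\mathrm{det}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\Next}{\textsc{Next}}
\newcommand{\Prev}{\textsc{Prev}}
\newcommand{\Flip}{\textsc{Flip}}
\DeclareMathOperator{\dist}{dist}
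\DeclareMathOperator{\wcol}{wcol}
\DeclareMathOperator{\WR}{WR}
\DeclareMathOperator{\Hub}{Hub}
\DeclareMathOperator{\Rt}{Right}
\DeclareMathOperator{\Lt}{Left}
\DeclareMathOperator{\tab}{tab}
\DeclareMathOperator{\sign}{sign}
\newcommand{\problem}[4]{\begin{center}\begin{tabular}{|r p{10.5cm}|}\hline
\textbf{Problem:}&#1\\ \textbf{Input:}&#2.\\ \textbf{Parameter:}&#3.\\
\textbf{Output:}&#4.\\ \hline\end{tabular}\end{center}}

\title{First-Order Counting in Parameterised Logspace\\ on Nowhere Dense Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting walks of length $k$ and counting the satisfying assignments of a first-order formula are basic hard problems for the parameterised logspace counting classes of Haak, Meier, Prakash and Rao (STACS 2021). On sparse inputs these problems are fixed-parameter tractable, but the known algorithms store large intermediate structures. Flum and Grohe showed in 2003 that such storage can be avoided for model-checking on graphs of bounded degree.

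We prove that it can be avoided on every nowhere dense class, even for counting. A single deterministic algorithm counts the satisfying assignments of a first-order formula $\varphi$ in a structure $\bA$. On every nowhere dense class it uses space $f(|\varphi|)+c\log|\bA|$, where $c$ is an absolute constant. This covers planar graphs, classes with an excluded minor and classes of bounded expansion. It places the model-checking problem solved by Grohe, Kreutzer and Siebertz in parameterised logspace.

We also show that nowhere density is the limit among classes closed under subgraphs. On every other such class, counting walks is already $\betaL$-complete, and a parameterised logspace algorithm would improve Savitch's theorem.

Our main tool is a way to traverse the result of many successive graph reductions with a single pointer into the input. It also yields logspace algorithms for approximate degeneracy orders, and parameterised logspace algorithms for bounded distances and weak colouring orders in nowhere dense classes.
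\end{abstract}

\section{Introduction}

A parameterised problem belongs to \emph{parameterised logspace}, $\paraL$, if it can be solved deterministically in space $f(k)+O(\log n)$ for a computable function $f$ \cite{CCDF97,FG03}. This class plays the same role for space as FPT does for time, and it is contained in FPT. Elberfeld, Stockhusen and Tantau~\cite{EST15} developed a completeness theory around it, and H.~Chen and M\"uller~\cite{CM15} used that theory to classify homomorphism problems.

Haak, Meier, Prakash and Rao~\cite{HMPR21} built the corresponding theory for counting. Their class $\betaL$ counts the accepting paths of $\paraL$-machines with $f(k)\log n$ read-once nondeterministic bits. Counting walks of length $k$ and counting homomorphisms from coloured paths are complete for it, and counting the satisfying assignments of first-order formulas is hard for it. Such hardness is a serious obstacle. Y.~Chen, Elberfeld and M\"uller~\cite{CEM19} showed that merely detecting a directed path of length at most $k$ in $\paraL$ would improve Savitch's simulation of NL in space $O(\log^2 n)$~\cite{Sav70}.

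For time complexity, a successful response to hardness has been to restrict the input structure. Grohe, Kreutzer and Siebertz~\cite{GKS17} proved that first-order model-checking is fixed-parameter tractable on the \emph{nowhere dense} classes of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO10,NO11}. These include all classes of bounded degree, all classes with an excluded minor and all classes of bounded expansion. Grohe and Schweikardt~\cite{GS18,GS26} extended the result to counting. On every other class closed under subgraphs, model-checking is as hard as on general graphs~\cite{DKT13}.

\paragraph*{Motivation}
The completeness results lead to the following question: on which inputs can one actually count in parameterised logspace?

Flum and Grohe~\cite{FG03} proved that model-checking is in $\paraL$ on graphs of bounded degree. In such a graph, a vertex near a stored vertex can be named by a short sequence of edge numbers. This fails once degrees are unbounded. Algorithms for general sparse graphs transform their input repeatedly, and the number of rounds grows with the formula or with the input. Each round may well be computable in logspace. However, the usual composition of space-bounded machines pays $\Theta(\log n)$ bits \emph{per round}, whereas $\paraL$ allows $O(\log n)$ bits in total.

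\paragraph*{Results}
Our main result is that the satisfying assignments of an arbitrary first-order formula $\varphi$ in a structure $\bA$ can be counted in space
\[
 f(|\varphi|)+c\log|\bA|
\]
on every nowhere dense class (Theorem~\ref{thm:main}). Neither the algorithm nor the constant $c$ depends on the class, and no decomposition is supplied with the input. The function $f$ depends on the class, and it is computable if the class is effectively nowhere dense. The same bound follows for counting walks, homomorphisms, subgraphs and dominating sets, and for the parameterised determinant (Corollary~\ref{cor:problems}).

On a class that is closed under subgraphs and not nowhere dense, counting walks is $\betaL$-complete (Theorem~\ref{thm:hard}). So we obtain a dichotomy for classes closed under subgraphs. In particular, under the standard assumption $\mathrm{FPT}\neq\mathrm{AW}[*]$, first-order counting on such a class is fixed-parameter tractable only if it can be done in space $f(k)+O(\log n)$.

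On the way, we compute approximate degeneracy orders in logspace (Theorem~\ref{thm:degeneracy}). We also give small-space algorithms for bounded distances and weak colouring orders (Theorem~\ref{thm:hubs}) and for recursive neighbourhood covers (Theorem~\ref{thm:decomposition}).

\paragraph*{Main Techniques}
We represent an intermediate graph by procedures that move a single cursor along its adjacency lists. Every move can be undone, so a procedure need not store the position at which it started. This idea comes from the tree traversals of Cook and McKenzie~\cite{CM87} and from Reingold's use of rotation maps~\cite{Rei08}.

Our first observation is that removing all vertices of degree at most $D$ costs only $O(\log D)$ further bits in this representation. In a sparse graph, this step shrinks the number of vertices by a factor $\sqrt D$. Hence the costs of all such steps add up to $O(\log n)$. Repeated removal of low-degree vertices is itself a standard method~\cite{BE10,PST18}.

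Our second observation is that one path of length $r$ is affected by only about $r$ of these steps. At those steps we can afford to insert shortcuts, much as in the augmentations of~\cite{NO08}. We try all possibilities for when they occur. This gives every vertex a small set of \emph{hubs} such that every short path contains a common hub of its endpoints. A degeneracy order of the hub relation is then a good weak colouring order.

The remainder follows the plan of~\cite{GKS17,GS18}: cover the graph by neighbourhoods, delete a few vertices from each, and recurse. The logical rewriting steps are variants of those in~\cite{GS18,GS26}. Two changes make the recursion fit in small space. We define its subproblems so that each has a short description and can be recognised without recomputing its ancestors. We then pass only residues modulo small primes between subproblems.

\paragraph*{Related Results}
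The closest earlier result is due to Pilipczuk, Siebertz and Toru\'nczyk~\cite{PST18}. For model-checking on classes of bounded expansion, they construct unbounded fan-in circuits of size $f(k)n^{O(1)}$ and depth $f(k)+O(\log n)$. Evaluating these circuits in the standard way takes space $f'(k)+O(\log^2 n)$. Conversely, space $S$ can be simulated by such circuits in size $2^{O(S)}$ and depth $O(S)$. Our theorem therefore implies their size and depth bounds, and extends them to nowhere dense classes.

Apart from bounded degree, small-space or constant-depth meta-theorems are known for bounded tree-width~\cite{EJT10} and bounded tree-depth~\cite{CF18}. We know of no earlier $\paraL$ bound for first-order logic on planar graphs. Regarding time, Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT26} have recently proved fixed-parameter tractability on all monadically dependent graph classes, which may be dense. Our theorem does not reach these classes, and our algorithm does not match the almost linear running time of~\cite{GKS17}.

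\paragraph*{Outline}
Section~\ref{sec:prelims} fixes notation and states the known results that we use. Section~\ref{sec:graphs} develops the graph algorithms. Section~\ref{sec:counting} contains the counting theorem and the dichotomy, and Section~\ref{sec:conclusion} lists open questions. Complete proofs are given in the appendix, in the order of the statements.

\section{Preliminaries}\label{sec:prelims}

Logarithms are to base $2$. Unless stated otherwise, graphs are simple and undirected, with vertex set $\{1,\dots,n\}$ and $n\ge2$. Graph classes are closed under isomorphism. \emph{All constants hidden by $O(\cdot)$ are absolute}: they depend neither on a parameter nor on a graph class.

\paragraph*{Space-Bounded Computation}
Our algorithms are deterministic Turing machines with read-only input and write-only output. A function is \emph{$\paraL$-computable} if its value on an input $x$ with parameter $k$ can be computed in space $f(k)+O(\log|x|)$, where $f$ is computable. A \emph{para-logspace parsimonious reduction} is a $\paraL$-computable map between instances that preserves the function value and bounds the new parameter computably in the old one.

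Machines with space bounds $S_1,S_2\ge\log|x|$ can be composed in space $O(S_1+S_2)$ by recomputing intermediate output on demand. We nest this construction only an absolute constant number of times. Iterated addition, division, and conversion from Chinese remainder representation to binary are computable in logspace~\cite{CDL01,HAB02}.

We hash modulo small primes, as in~\cite{FKS84}. For $m\ge2$ the $m$-th prime is at most $m^2$, which gives the following fact.

\begin{proposition}\label{prop:primes}
For every integer $m\ge2$, the product of the primes up to $m^2$ exceeds $2^m$. Hence for every integer $z$ with $0<z\le2^m$, some prime $p\le m^2$ does not divide $z$.
\end{proposition}

\paragraph*{Logic}
Structures are finite, and their vocabularies consist of relation and constant symbols. We write $|\bA|$ for the length of the encoding of $\bA$, in which relations are lists of tuples. The \emph{Gaifman graph} of $\bA$ joins two distinct elements if they occur together in a tuple of some relation. For a class $\mathcal F$ of first-order formulas, we consider the following problem.
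\problem{$\MC{\mathcal F}$}{a formula $\varphi\in\mathcal F$ and a structure $\bA$}{$|\varphi|$}{the number $|\varphi(\bA)|$ of assignments to the free variables of $\varphi$ that satisfy $\varphi$ in $\bA$}
For a sentence, the output is its truth value. The class of all formulas is $\FO$, and the class of quantifier-free formulas is $\Sigma_0$. A problem \emph{on a graph class $\cC$} is its restriction to inputs whose Gaifman graph is promised to lie in $\cC$.

\paragraph*{Sparse Graphs}
A class $\cC$ is \emph{nowhere dense} if for every $r$ there is a $t$ such that no graph in $\cC$ has a subgraph obtained from $K_t$ by subdividing each edge at most $r$ times. It is \emph{effectively} nowhere dense if such a $t$ can be computed from $r$.

Given a linear order on the vertices of $G$, let $\WR_r(v)$ be the set of vertices $u$ such that some $v$-$u$-path of length at most $r$ has $u$ as its least vertex. The \emph{weak colouring number} $\wcol_r(G)$ is the minimum of $\max_v|\WR_r(v)|$ over all orders. We abbreviate
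\[
 \omega_r(G)=2\wcol_r(G)\log n .
\]
This quantity does not increase when we decrease $r$ or pass to a subgraph.

\begin{proposition}[\cite{NO10,NO11}; see \cite{GKS17,PST18b} for effectivity]\label{prop:sparse}
Let $\cC$ be nowhere dense and $r\ge1$.
\begin{enumerate}
\item[(a)] For every rational $\varepsilon>0$ there is an $a$ such that $\wcol_r(G)\le a n^\varepsilon$ for all $n$-vertex $G\in\cC$.
\item[(b)] There is a $t$ such that for every $m$ there is an $\ell$ with the following property. For every $G\in\cC$ and every set $W$ of at least $\ell$ vertices, there is a set $Z$ of at most $t$ vertices such that $W\setminus Z$ contains $m$ vertices of pairwise distance greater than $r$ in $G-Z$.
\end{enumerate}
If $\cC$ is effectively nowhere dense, then $a$, $t$ and $\ell$ can be computed from $r$, $\varepsilon$ and $m$.
\end{proposition}

\section{Sparse Graphs in Logarithmic Space}\label{sec:graphs}

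\subsection{Navigators}

Let $H$ be a loopless multigraph. Every edge gives two \emph{darts}, one in each direction, and each dart has a \emph{tail} and a \emph{head}. The \emph{list} of a vertex $z$ consists of a special \emph{header} followed by the darts with tail $z$ in a fixed order. The darts of a list have \emph{ranks} $1,2,\dots$. Lists are cyclic, so the header also follows the last dart. Headers and darts are called \emph{positions}. A position in the list of $z$ is encoded by a string that begins with $z$, and the header is encoded by $z$ followed by zeros.

Our machines keep one position in a global register, the \emph{cursor}. Procedures keep their private variables on a stack. They also share a scratch tape, whose content need not survive a procedure call. It serves for elementary computations, such as finding the residue of the current tail modulo a prime.

\begin{definition}[Navigator]
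A \emph{navigator} for $H$ consists of three procedures that change the cursor in place. \Next{} and \Prev{} move it to the next and the previous position of its list. \Flip{} moves it from a dart to the other dart of the same edge. The \emph{cost} of the navigator is the largest number of stack bits used during a call, including all nested calls.
\end{definition}

A graph on the input tape has a navigator of cost $O(1)$, with darts encoded as pairs of vertices. We will build towers $H_0,H_1,\dots$ in which the navigator of each level calls that of the level below. The current level is kept in one global counter, so a return address takes $O(1)$ bits.

\begin{lemma}\label{lem:lift}
Let $H$ have a navigator of cost $s$, and let $D\ge0$. Let $H'$ be a multigraph on the same vertices whose darts are certain pairs $(d,t)$, where $d$ is a dart of $H$ and $0\le t\le D$. Suppose that $(d,t)$ has the same tail as $d$ and that lists are ordered lexicographically. Suppose also that, with $b$ private bits and calls to the navigator of $H$, one can
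\begin{enumerate}
\item[(a)] test whether the pair in the cursor is a dart of $H'$, restoring the cursor afterwards, and
\item[(b)] flip a dart of $H'$.
\end{enumerate}
Then $H'$ has a navigator of cost $s+b+O(1)$.
\end{lemma}

If $H'$ is a subgraph of $H$, we take $D=0$ and leave the encoding of positions unchanged.

\begin{lemma}\label{lem:degree}
Let $D\ge2$ and let the cursor be in the list of $z$. With $O(\log D)$ private bits and calls to the navigator, one can decide whether this list has at most $D$ darts, restoring the cursor afterwards. If it does, one can also find their number and the current rank, and move to any given rank.
\end{lemma}

These two lemmas already give a logspace algorithm that we will need later.

\begin{theorem}\label{thm:degeneracy}
Let a graph $G$ and an integer $1\le a\le n$ be given such that every subgraph of $G$ with $M$ vertices has at most $aM$ edges. In space $O(\log n)$ one can compute a vertex order in which every vertex has at most $4a^2$ smaller neighbours.
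\end{theorem}
\begin{proof}[Proof Idea]
Repeatedly remove all vertices of degree at most $4a^2$. There are about $\log n/\log(2a)$ rounds, and each adds $O(\log(2a))$ to the cost of the navigator.
\end{proof}

\subsection{Short Paths and Weak Colouring Orders}\label{sec:paths}

Fix a graph $G$ and $r\ge1$, and put $N=(r+1)n$. The graph $H_0$ has the vertices $(v,i)$ for $v\in V(G)$ and $0\le i\le r$, which we also number from $1$ to $N$. It joins $(u,i)$ to $(v,i+1)$ if $u=v$ or $uv\in E(G)$. The vertices $(v,i)$ with a fixed $i$ form \emph{layer} $i$, and layers are arranged from left to right.

A \emph{layered multigraph} has the same vertices and a set of \emph{active} layers, and each of its edges joins two consecutive active layers. In $H_0$ all layers are active. Given an integer threshold $D\ge\max\{r+1,\log N\}$, a vertex is \emph{light} if it has at most $D$ \emph{distinct} neighbours. We use two operations.
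\begin{description}
\item[Peel.] Delete every edge that has a light endpoint.
\item[Eliminate an active layer $i$.] For each light vertex $z$ in layer $i$, join every left neighbour of $z$ to every right neighbour of $z$. Then delete all edges meeting layer $i$ and declare that layer inactive.
\end{description}
Only adjacency matters in these definitions, so we are free to choose the multiplicities of the resulting edges.

\begin{lemma}\label{lem:operations}
Let the layered multigraph $H$ have a navigator of cost $s$. For suitable multiplicities, the result of either operation has a navigator of cost $s+O(\log D)$. Peeling does not lengthen the cursor, and elimination lengthens it by $O(\log D)$ bits. With $s+O(\log D)$ stack bits, one can also decide whether a given vertex is light in $H$ and, if it is, find its $t$-th neighbour.
\end{lemma}

Let $B$ be an integer with $B\ge B_0:=\max\{2(r+1),\lceil\log N\rceil\}$, and put
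\[
 D_j=B^{2\cdot3^j},\qquad K_j=D_0\cdots D_{j-1}=B^{3^j-1}.
\]

\begin{definition}[Schedule]
A \emph{schedule} is a sequence of operations applied to $H_0$, each while at least two layers are active. An operation preceded by $j$ eliminations uses the threshold $D_j$. A schedule is \emph{complete} if it has $r$ eliminations. Its \emph{weight} is the product of the square roots of the thresholds of its peeling steps, and it is \emph{short} if its weight is at most $N$.

The number $B$ is \emph{good} if, whenever appending a peeling step to a short schedule makes the weight exceed $N$, the resulting multigraph has no edges.
\end{definition}

\begin{lemma}\label{lem:good}
Every $B\ge B_0$ with $B\ge2(r+1)\wcol_r(G)$ is good.
\end{lemma}

The next theorem is the central step. It holds for all graphs.

\begin{theorem}\label{thm:hubs}
Given $G$ and $r\ge1$, put $\omega=\omega_r(G)$. The following can be computed in space $O(\log n)+2^{O(r)}\log\omega$, without knowing $\omega$ in advance:
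\begin{enumerate}
\item[(a)] all pairs of vertices at distance at most $r$;
\item[(b)] sets $\Hub(v)\subseteq V(G)$ of size at most $\omega^{2^{O(r)}}$ such that every $u$-$v$-path of length at most $r$ meets $\Hub(u)\cap\Hub(v)$;
\item[(c)] a vertex order with $|\WR_r(v)|\le\omega^{2^{O(r)}}$ for all $v$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof Idea]
The peeling steps of a short schedule cost $O(\log N)$ bits in total. For a fixed path, we eliminate a layer whenever the path has a light vertex in it, and we peel otherwise. The last surviving vertex of the path is a hub of both endpoints. We try all short schedules.
\end{proof}

\subsection{Recursive Neighbourhood Covers}

The next definition records the recursion of Grohe, Kreutzer and Siebertz~\cite{GKS17} as a tree.

\begin{definition}[Decomposition]
An \emph{$R$-decomposition} of $G$ is a rooted tree whose nodes $t$ carry sets $V_t\subseteq V(G)$. The root carries $V(G)$ and the leaves carry $\emptyset$. Every child $t'$ of a node $t$ also carries a \emph{cluster} $X_{t'}$ with $V_{t'}\subseteq X_{t'}\subseteq V_t$ and a \emph{core} $Y_{t'}\subseteq X_{t'}$. We require that
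\begin{enumerate}
\item[(1)] the cores of the children of $t$ partition $V_t$, and
\item[(2)] $X_{t'}$ contains every vertex at distance at most $R$ from $Y_{t'}$ in $G[V_t]$.
\end{enumerate}
Its \emph{complexity} is the maximum of its depth and all numbers $|X_{t'}\setminus V_{t'}|$.
\end{definition}

\begin{theorem}\label{thm:decomposition}
There is a machine that computes an $R$-decomposition of $G$ from $G$ and $R\ge1$, with the following guarantee. For every nowhere dense class $\cC$ there is a function $g$ such that, for $G\in\cC$, the complexity is at most $g(R)$ and the space used is at most $O(\log n)+g(R)\log\omega_{2R}(G)$. If $\cC$ is effectively nowhere dense, then $g$ is computable.
\end{theorem}
\begin{proof}[Proof Idea]
A node is described by the centres of the clusters on its branch and by the paths deleted on that branch. All centres are weakly reachable from the last one, and each path is taken from a short precomputed list. Thus only one vertex has to be stored in full.
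\end{proof}

\section{Counting Problems}\label{sec:counting}

\subsection{Counting FO-Assignments}

Fix $k,q\ge1$, and consider formulas in the variables $x_1,\dots,x_k$ only. In this subsection, vocabularies consist of relation symbols of positive arity and include a binary symbol $E$. We only consider structures in which $E$ is the edge relation of the Gaifman graph. This property passes to induced substructures. We allow the empty structure.

Put $r_j=5^{(k+1)j}$. The following formulas are a variant of the syntactically local formulas of Grohe and Schweikardt~\cite{GS26}.

\begin{definition}[Local formulas]
The class $\Lambda_j$ consists of the Boolean combinations, including \emph{true} and \emph{false}, of
\begin{itemize}
\item atomic formulas, and distance atoms $\dist(x,y)\le d$ with $0\le d\le r_j$;
\item if $j\ge1$, formulas of $\Lambda_{j-1}$, and formulas $\exists y\,(\dist(x,y)\le d\wedge\chi)$, where $x$ and $y$ are different variables, $0\le d\le r_j-r_{j-1}$ and $\chi\in\Lambda_{j-1}$.
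\end{itemize}
\end{definition}

We keep all Boolean combinations in disjunctive normal form without repetitions. Then $\Lambda_j$ is finite, and it can be computed from $j$, $k$ and the vocabulary. A formula of $\Lambda_j$ without free variables is a Boolean constant.

\begin{definition}[Table]
For a nonempty set $I$ of variables and $\psi\in\Lambda_q$ with free variables in $I$, let $\#_I\psi$ be the number of assignments to $I$ that satisfy $\psi$. The \emph{table} $\tab(\bB)$ of a structure $\bB$ is the vector of all these numbers. The \emph{support} of $\bB$ is the set of pairs $(I,\psi)$ with $\#_I\psi\ne0$.
\end{definition}

The length of a table depends only on $k$, $q$ and the vocabulary. In the next four lemmas, these three items are implicit inputs of every computation. The structure itself is never an input.

\begin{lemma}\label{lem:local}
Let $\psi\in\Lambda_j$.
\begin{enumerate}
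\item[(a)] Under an assignment in $\bB$, the formula $\psi$ has the same truth value in every induced substructure that contains all elements within distance $r_j$ of the assigned values.
\item[(b)] Let the free variables of $\psi$ lie in the disjoint union of $I$ and $J$. One can compute a Boolean combination of $\Lambda_j$-formulas, each with free variables only in $I$ or only in $J$, that agrees with $\psi$ whenever all distances between values of $I$ and values of $J$ exceed~$r_j$.
\end{enumerate}
\end{lemma}

The next lemma is a form of rank-preserving locality~\cite{GKS17,GS26}.

\begin{lemma}\label{lem:quantifier}
Let $1\le j\le q$ and $\psi\in\Lambda_{j-1}$. From $\psi$, a variable $y$ and the support of $\bB$, one can compute a $\Lambda_j$-formula that is equivalent to $\exists y\,\psi$ in $\bB$ and has no additional free variables.
\end{lemma}

For an element $s$ of $\bB$, let $\bB\ominus s$ be the substructure induced on the other elements, expanded by the following relations with fresh symbols.
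\begin{itemize}
\item For each relation $Q$ and each nonempty proper subset $J$ of its argument positions, the relation $Q_J$ contains the tuples that yield a tuple of $Q$ when $s$ is inserted at the positions in $J$.
\item For $0\le d\le r_q$, the unary relation $C_d$ contains the elements at distance at most $d$ from $s$ in~$\bB$.
\end{itemize}
The \emph{atomic type} of $s$ in $\bB$ is the set of symbols whose relation contains $(s,\dots,s)$.

\begin{lemma}\label{lem:delete}
From the atomic type of $s$ in $\bB$ and the support of $\bB\ominus s$, one can compute an affine map with integer coefficients that sends $\tab(\bB\ominus s)$ to $\tab(\bB)$.
\end{lemma}

\begin{lemma}\label{lem:cover}
One can compute a polynomial map $F$ with integer coefficients that has the following property. Let $Y_1,\dots,Y_m$ partition the universe of $\bB$, and let $X_i$ contain all elements within distance $kr_q$ of $Y_i$. Let $\bB_i$ be the substructure induced on $X_i$, expanded by a fresh unary symbol $Y$ interpreted as $Y_i$. Then
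\[
 \tab(\bB)=F\Bigl(\sum_{i=1}^m\tab(\bB_i)\Bigr).
\]
\end{lemma}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There are a deterministic machine that solves $\MC{\FO}$ and a constant $c$ with the following property. For every nowhere dense class $\cC$ there is a function $f$ such that the machine uses space at most
\[
 f(|\varphi|)+c\log|\bA|
\]
whenever the Gaifman graph of $\bA$ lies in $\cC$. If $\cC$ is effectively nowhere dense, then $f$ is computable, so $\MC{\FO}$ on $\cC$ is $\paraL$-computable.
\end{theorem}
\begin{proof}[Proof Idea]
Lemmas~\ref{lem:delete} and~\ref{lem:cover} determine all tables along a $kr_q$-decomposition. The entries are too long to store, so we compute them modulo primes of polylogarithmic size. A support is found by trying all these primes. The recursion has bounded depth, and each level stores a bounded number of residues.
\end{proof}

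\subsection{Walks, Homomorphisms and the Determinant}

We turn to the other problems of Haak et al.~\cite{HMPR21} that the theorem covers.
\problem{$\Reach$}{a directed graph, vertices $s$ and $t$, and $k\in\mathbb N$}{$k$}{the number of $s$-$t$-walks of length exactly $k$}
For a class $\mathcal A$ of structures, $\Hom{\mathcal A}$ asks for the number of homomorphisms from a pattern in $\mathcal A$ to a target structure, parameterised by the size of the pattern. The class $\mathcal P^*$ consists of the undirected paths in which each vertex has its own unary relation. The parameterised determinant of an $n\times n$ matrix $A=(a_{i,j})$ is
\[
 \pdet(A,k)=\sum_{\pi}\sign(\pi)\prod_{i:\,\pi(i)\ne i}a_{i,\pi(i)},
\]
where $\pi$ ranges over the permutations that move exactly $k$ points. A restriction to $\cC$ applies to the target structure, or to the binary relation of the nonzero matrix entries, respectively.

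\begin{corollary}\label{cor:problems}
On every effectively nowhere dense class, the following are $\paraL$-computable:
\begin{enumerate}
\item[(a)] $\Reach$, and $\Hom{\mathcal A}$ for every class $\mathcal A$;
\item[(b)] the numbers of subgraphs and of induced subgraphs isomorphic to a given $k$-vertex graph, and the number of dominating sets of size $k$;
\item[(c)] $\pdet$ for $(0,1)$-matrices.
\end{enumerate}
\end{corollary}

\subsection{Classes that Are Not Nowhere Dense}

We use two known results. First, $\Reach$ and $\Hom{\mathcal P^*}$ are $\betaL$-complete under para-logspace parsimonious reductions~\cite{HMPR21}. Second, if the existence of a directed $s$-$t$-path of length at most $k$ can be decided in $\paraL$, then $\mathrm{NL}\subseteq\mathrm{SPACE}(o(\log^2n))$~\cite{CEM19}.

\begin{theorem}\label{thm:hard}
Let $\cC$ be closed under subgraphs and not nowhere dense. Under para-logspace parsimonious reductions, $\Reach$ and $\Hom{\mathcal P^*}$ on $\cC$ are $\betaL$-complete, and $\MC{\Sigma_0}$ on $\cC$ is $\betaL$-hard. If one of these three problems is $\paraL$-computable on $\cC$, then all functions in $\betaL$ are $\paraL$-computable and $\mathrm{NL}\subseteq\mathrm{SPACE}(o(\log^2n))$.
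\end{theorem}

For classes that are only closed under induced subgraphs, the result of~\cite{DMT26} suggests the next step.

\begin{openproblem}\label{op:dense}
Can first-order model-checking be done in space $f(|\varphi|)+O(\log n)$ on every monadically dependent graph class?
\end{openproblem}

\section{Conclusions and Outlook}\label{sec:conclusion}

On nowhere dense classes, exact first-order counting needs only a constant number of pointers into the input, plus an amount of memory that depends on the formula. On all other classes closed under subgraphs, the same bound for counting walks would make the whole of $\betaL$ deterministic. The following tasks remain.
\begin{itemize}
\item Extend the method to dense graphs (Open Problem~\ref{op:dense}). Our navigators rely on the presence of vertices with few neighbours.
\item For classes of bounded expansion, compute in $\paraL$ an order whose sets $\WR_r(v)$ have size independent of $n$. Theorem~\ref{thm:hubs} gives polylogarithmic size.
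\item Decide whether parameterised logspace and almost linear time can be achieved simultaneously on a random access machine.
\end{itemize}

\appendix
\section{Omitted Proof Details}

\subsection*{Navigators}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Regard a header as a single pair with $t=0$. All pairs at a vertex $z$ are then cyclically ordered. The cursor can be moved to the next or previous pair by changing $t$ and calling \Next{} or \Prev{} of $H$ at most once. The new \Next{} repeats the forward move until it finds the header or a pair that passes test~(a). The new \Prev{} does the same backwards, and~(b) provides \Flip. At most one call to the navigator of $H$ is active at any time. So the stack never holds more than $s+b+O(1)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Apply \Prev{} until the cursor is on the header or $D+1$ moves have been made, and count the moves. If the header is not reached, there are more than $D$ darts. Otherwise the count is the original rank. From the header, apply \Next{} at most $D+1$ times to see whether and when the header recurs. Each sequence of moves is undone by the same number of opposite moves. A given rank is reached by counting from the header.
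\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degeneracy}]
Let $D=4a^2$ and $G_0=G$. Obtain $G_{i+1}$ by deleting every edge that has an endpoint of degree at most $D$ in $G_i$. If $G_i$ has $M$ non-isolated vertices, at most $2aM/D=M/(2a)$ of them have degree greater than $D$. Hence $G_L$ has no edges for $L=\lceil\log n/\log(2a)\rceil$.

To test whether a dart of $G_i$ survives, apply Lemma~\ref{lem:degree}, flip, apply it again, and flip back. By Lemma~\ref{lem:lift}, all of $G_0,\dots,G_L$ have navigators of cost $O(L\log D)=O(\log n)$. The cursor, the level counter and the scratch tape also take $O(\log n)$ bits.

The \emph{level} of $v$ is the least $i$ such that $v$ has degree at most $D$ in $G_i$. We compute it by placing the cursor on the header of $v$ and applying Lemma~\ref{lem:degree} for $i=0,1,\dots$. Order the vertices by decreasing level, breaking ties by their numbers. If $v$ has level $i$ and $u$ is a smaller neighbour, then both levels are at least $i$, so the edge $uv$ is present in $G_i$. Thus there are at most $D$ such neighbours.
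\end{proof}

\subsection*{Short Paths and Weak Colouring Orders}

\begin{proof}[Proof of Lemma~\ref{lem:operations}]
A light vertex may have a long list because of parallel edges. We remove these first.

\emph{Repeated darts.} For a dart $d$ and a prime $p$, let $d_p$ be the nearest dart of smaller rank in the same list whose head is congruent to the head of $d$ modulo $p$, if there is one. Call $d$ \emph{repeated} if, for some prime $p\le D^4$, the dart $d_p$ exists and has the same head as $d$.

Among the darts from $z$ to $y$, the first is not repeated. If $z$ is light, all the others are. Indeed, the product of the numbers $|y-y'|$ over the other neighbours $y'$ of $z$ is at most $N^D\le2^{D^2}$. By Proposition~\ref{prop:primes}, some prime $p\le D^4$ separates $y$ from all these $y'$.

To test whether $d$ is repeated, run through the primes $p\le D^4$. Store the residue of the head of $d$ modulo $p$. A head is inspected by flipping, reading the tail and flipping back. Move backwards until the header or a dart with the same head residue is found. From there, moving forwards to the first dart with that residue leads back to $d$. We can therefore move between $d$ and $d_p$ as often as we like, and we compare their heads one bit at a time. We finish at $d$. The private variables are $p$, a residue, a bit index and $O(1)$ further bits. They take $O(\log D)$ bits because $D\ge\log N$.

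\emph{Thinning.} First delete every edge whose rightward dart is repeated. In the resulting multigraph, delete every edge whose leftward dart is repeated. The direction of a dart is found by comparing two layer numbers, which takes $O(\log D)$ bits. Each pass keeps an edge from every parallel class. So the final multigraph $H^\circ$ has the same adjacency as $H$, and it has no parallel edges at light vertices. By Lemma~\ref{lem:lift} it has a navigator of cost $s+O(\log D)$.

A vertex is light if and only if its list in $H^\circ$ has at most $D$ darts. Lemma~\ref{lem:degree} now gives the last assertion of the lemma. Together with Lemma~\ref{lem:lift}, it also gives the navigator for peeling.

\emph{Elimination.} We apply Lemma~\ref{lem:lift} to $H^\circ$. The new darts are of two kinds:
\begin{itemize}
\item the pairs $(d,0)$ such that $d$ does not meet layer $i$;
\item the pairs $(d,t)$ with $t\ge1$ such that $d$ leads from a vertex $x$ to a light vertex $z$ in layer $i$, and the dart of rank $t$ at $z$ exists and leads to a vertex $y$ on the other side of layer $i$ from $x$. This pair is a dart from $x$ to $y$.
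\end{itemize}
Both conditions can be tested with \Flip{} and Lemma~\ref{lem:degree}. To restore the cursor, we remember the rank at which we entered the list of $z$. A dart of the first kind is flipped as in $H^\circ$. For the second kind, flip $d$, record the resulting rank $t'$ at $z$, move to rank $t$, flip again, and replace $t$ by $t'$. All of this takes $O(\log D)$ private bits.
\end{proof}

For the next two proofs, we attach sets $\Rt(z)$ and $\Lt(z)$ to every vertex $z$ of $H_0$ and update them along a schedule. Initially both are $\{z\}$. Peeling leaves them unchanged. When layer $i$ is eliminated, every set $\Rt(z)$ contained in layer $i$ is replaced by the set of right neighbours of its light members. The sets $\Lt(z)$ are treated symmetrically. Each set always lies in a single layer, and after $j$ eliminations it has at most $K_j$ elements. The following invariant holds.
\begin{quote}
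$(*)$ If $x$ and $y$ are adjacent and $x$ is to the left of $y$, then $H_0$ has a left-to-right path from $x$ to $y$ such that $y\in\Rt(z)$ for all vertices $z\ne x$ of this path.
\end{quote}
This is clear initially, and peeling preserves it. Suppose that layer $i$ is eliminated. A set containing a vertex outside layer $i$ does not change, which settles the surviving edges. For a new edge $xy$ through a light vertex $z_0$, concatenate the paths for $xz_0$ and $z_0y$. For $z\ne x$ on the first path, $\Rt(z)$ contained $z_0$ and now contains $y$. For $z\ne z_0$ on the second path, $\Rt(z)$ still contains $y$. This proves $(*)$.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Put $w=\wcol_r(G)$ and fix an order attaining this value. The order is used only in the analysis. For $z=(v,i)$ write $\hat z=v$.

Consider the multigraph at a point after exactly $j$ eliminations, and let $M$ be its number of non-isolated vertices. We charge each adjacent pair $xy$, with $x$ on the left, to one of its endpoints. The path given by $(*)$ projects to a walk of length at most $r$ in $G$. Choose $z$ on this path with $\hat z$ least.
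\begin{itemize}
\item If $z=x$, then $\hat x\in\WR_r(\hat y)$, and we charge the pair to $y$. The layer of $x$ is determined by that of $y$. So a vertex receives at most $w$ such charges.
\item If $z\ne x$, then $\hat z\in\WR_r(\hat x)$ and $y\in\Rt(z)$, and we charge the pair to $x$. Given $x$, there are at most $rw$ choices of $z$, and then at most $K_j$ choices of $y$.
\end{itemize}
Thus there are at most $(r+1)wK_jM$ adjacent pairs. The number of vertices that are not light is therefore at most
\[
 \frac{2(r+1)wK_jM}{D_j}\le\frac{BK_jM}{D_j}=\frac{M}{\sqrt{D_j}} .
\]
So a peeling step divides the number of non-isolated vertices by at least $\sqrt{D_j}$. Elimination does not increase this number, which is initially at most $N$. After a schedule of weight greater than $N$, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
\emph{Space for one schedule.} Fix $B\ge B_0$. Over the peeling steps of a short schedule, the logarithms of the thresholds sum to at most $2\log N$. Over the eliminations and one further peeling step, they sum to $O(3^r\log B)$. By Lemma~\ref{lem:operations}, all multigraphs along such a schedule can be navigated in total space
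\begin{equation}\label{eq:space}
 O(\log N+3^r\log B).
\end{equation}
This includes the cursor and the scratch tape.

A short schedule has at most $\log N$ peeling steps. It is described by the eliminated layers and the lengths of the runs of peeling steps, which takes $O(r\log B)$ bits. There are at most $((r+1)(1+\log N))^r\le B^{2r}$ complete short schedules.

In particular, we can test whether $B$ is good within the bound~\eqref{eq:space}: run through the schedules in the definition and check that all lists are empty. The machine chooses the least good $B\ge B_0$. By Lemma~\ref{lem:good}, $B\le(r\omega)^{O(1)}$. So~\eqref{eq:space} is within the claimed bound.

\emph{Listing the sets.} For a complete short schedule and a vertex $z$, the final set $\Rt(z)$ can be listed as follows. Run through all tuples $(t_0,\dots,t_{r-1})$ with $1\le t_j\le D_j$. Such a tuple takes $O(3^r\log B)$ bits. Keep one current vertex, initially $z$, and go through the eliminations in order. If the elimination with threshold $D_j$ concerns the layer of the current vertex, check that this vertex is light at that point and that its $t_j$-th neighbour exists and lies to the right. If so, move to that neighbour. Otherwise abandon the tuple. The vertices reached at the end are exactly those of $\Rt(z)$. The set $\Lt(z)$ is listed in the same way.

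\emph{Every short path is caught.} Consider a $u$-$v$-path of length at most $r$ in $G$. By repeating its last vertex, lift it to a path $z_0,\dots,z_r$ in $H_0$ with $z_0=(u,0)$ and $z_r=(v,r)$. We build a schedule as follows, as long as two layers are active. If some $z_i$ in an active layer is light, eliminate its layer. Otherwise peel. Both steps preserve these properties:
\begin{itemize}
\item the vertices $z_i$ in consecutive active layers are adjacent;
\item the leftmost $z_i$ in an active layer belongs to $\Rt(z_0)$, and the rightmost belongs to $\Lt(z_r)$.
\end{itemize}
An edge survives each peeling step. Since $B$ is good, the schedule stays short. Hence the process ends with a complete short schedule. If $i$ is the remaining layer, then $z_i\in\Rt((u,0))\cap\Lt((v,r))$.

\emph{Part (a).} By $(*)$, every member of $\Rt((u,0))$ is reachable from $(u,0)$ by a left-to-right path in $H_0$. Likewise, every member of $\Lt((v,r))$ has such a path to $(v,r)$. Hence $\dist_G(u,v)\le r$ if and only if these two sets intersect at the end of some complete short schedule.

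\emph{Part (b).} Let $\Hub(v)$ consist of all $\hat z$ such that $z\in\Rt((v,0))\cup\Lt((v,r))$ at the end of some complete short schedule. The required property was shown above, and $|\Hub(v)|\le2B^{2r}K_r\le\omega^{2^{O(r)}}$.

\emph{Part (c).} Let $h=\max_v|\Hub(v)|$. Define a graph $G'$ on $V(G)$ by joining two distinct vertices if one is a hub of the other. Every subgraph of $G'$ with $M$ vertices has at most $hM$ edges. One composition with Theorem~\ref{thm:degeneracy} gives an order in which every vertex has at most $4h^2$ smaller neighbours in $G'$.

Let $u\in\WR_r(v)$ with respect to this order. A witnessing path contains a vertex $z\in\Hub(u)\cap\Hub(v)$, and $u\le z$. So $u$ is either $z$ or a smaller neighbour of $z$ in $G'$. Since $z\in\Hub(v)$, we obtain $|\WR_r(v)|\le h(4h^2+1)$.
\end{proof}

\subsection*{Recursive Neighbourhood Covers}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
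A \emph{distance query} asks whether two vertices are within a given distance, at most $2R$, in an induced subgraph of $G$. Theorem~\ref{thm:hubs}(a) answers it within the required space. Fix the order of Theorem~\ref{thm:hubs}(c) for radius $2R$, and put $h=\max_v|\WR_{2R}(v)|$. Write $G_{\ge c}$ for the subgraph induced on $c$ and all larger vertices. The sets $\WR_{2R}(v)$ are computed by distance queries in these subgraphs.

The machine tries $\ell=1,2,\dots$. For each $\ell$ it builds the tree below, which has depth at most $\ell$. It outputs the first tree that has no node of depth $\ell$. Put $s=(2R+1)\ell^2$.

\emph{Lists of paths.} Let $m=(2R+1)s\lceil\log n\rceil$. For vertices $u$ and $v$, define a list $\mathcal L(u,v)$ as follows. Run through all primes $p\le m^2$ and all sets $T$ of at most $s$ residues modulo $p$. Delete the vertices whose residue lies in $T$. If a $u$-$v$-path of length at most $2R$ remains, append the lexicographically first shortest one to the list. Such a path can be output vertex by vertex using distance queries. An index into a list takes $O(s\log m)$ bits. The lists have the following property.
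\begin{quote}
$(\dagger)$ If $|S|\le s$ and $G-S$ has a $u$-$v$-path $P$ of length at most $2R$, then some path in $\mathcal L(u,v)$ avoids $S$.
\end{quote}
Indeed, the product of the numbers $|x-y|$ for $x\in V(P)$ and $y\in S$ is positive and at most $2^m$. Choose a prime $p\le m^2$ that does not divide it, and let $T$ be the set of residues of $S$. The deletion then removes $S$ and keeps $P$.

\emph{The tree.} A node of depth $i$ is a sequence $(c_1,\dots,c_i)$ of \emph{centres}. We index the sets along its branch by depth. The root is the empty sequence, with $V_0=V(G)$ and $S_0=\emptyset$. Suppose that $(c_1,\dots,c_{i-1})$ is a node and $i\le\ell$. For $x\in V_{i-1}$, let $\mu(x)$ be the least vertex at distance at most $R$ from $x$ in $G[V_{i-1}]$. For every $c_i$ in the range of $\mu$, create a child with
\begin{align*}
 Y_i&=\{x\in V_{i-1}\mid\mu(x)=c_i\},\\
 X_i&=V_{i-1}\cap N_i,\quad\text{where }N_i=\{v\mid \dist_{G_{\ge c_i}-S_{i-1}}(c_i,v)\le2R\},\\
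 S_i&=S_{i-1}\cup\{c_i\}\cup\bigcup_{1\le j<i}V(P_{j,i}),\\
 V_i&=X_i\setminus S_i.
\end{align*}
Here $P_{j,i}$ is the first path in $\mathcal L(c_j,c_i)$ that avoids $S_{j-1}$. All sets $S_j$ have size at most $s$, and $c_i\in V_{i-1}\subseteq N_j$. So this path exists by $(\dagger)$.

The cores partition $V_{i-1}$. For $x\in Y_i$, the ball of radius $R$ around $x$ in $G[V_{i-1}]$ contains $c_i$ and lies in $G_{\ge c_i}-S_{i-1}$. Each of its vertices is joined to $c_i$ through $x$ in at most $2R$ steps inside the ball. Hence the ball is contained in $X_i$. Also $|X_i\setminus V_i|\le s$. A node of depth $i<\ell$ is a leaf only if $V_i=\emptyset$. So if no node has depth $\ell$, the tree is an $R$-decomposition of complexity at most $s$. The centres on a branch are distinct, so this happens for some $\ell\le n+1$.

\emph{The depth on $\cC$.} This is the argument for the splitter game from~\cite{GKS17}. Take $t$ from Proposition~\ref{prop:sparse}(b) for radius $2R$, and let $\ell_0$ be the bound that it gives for $2t+2$ vertices. Suppose that $G\in\cC$ and that the tree for $\ell=\ell_0$ has a node of depth $\ell_0$. Then there are a set $Z$ of at most $t$ vertices and indices $j_1<i_1<\dots<j_{t+1}<i_{t+1}$ whose centres have pairwise distance greater than $2R$ in $G-Z$. The path $P_{j_a,i_a}$ lies in $S_{i_a}$ and avoids $S_{j_a-1}$. Hence these $t+1$ paths are pairwise disjoint. One of them avoids $Z$, which is a contradiction. Thus the machine stops with $\ell\le\ell_0$.

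\emph{The space.} For a node $(c_1,\dots,c_i)$ we have $c_i\in N_j$, and hence $c_j\in\WR_{2R}(c_i)$, for all $j\le i$. So it suffices to run through the candidate sequences given by one vertex $c_i$ and $i-1$ indices into $\WR_{2R}(c_i)$. For a candidate, we verify its prefixes in increasing order and store each path $P_{j,j'}$ by its list index. All of this takes
\[
 O(\log n+\ell\log(2h)+\ell^2s\log m)
\]
bits. Given these data, membership in $S_j$ is decided by looking up the stored centres and paths. Membership in $N_j$ is then one distance query. Since the sets $S_j$ increase with $j$, we have
\[
 V_j=(N_1\cap\dots\cap N_j)\setminus S_j .
\]
So membership in $V_j$ or $X_j$ is decided by at most $j$ distance queries, which are run \emph{one after another} in the same space. Finally, $\mu$ is computed by distance queries in $G[V_{j-1}]$. This verifies the centre $c_j$ and gives the core $Y_j$.

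The machine therefore consists of an absolute constant number of nested stages: the order, the sets $\WR_{2R}(v)$ and lists $\mathcal L(u,v)$, and two levels of distance queries. It outputs every valid sequence with its sets, and the parent of a sequence is obtained by dropping its last entry. We have $\log h\le2^{O(R)}\log\omega_{2R}(G)$ and $\log n\le\omega_{2R}(G)$. Moreover, $\ell\le\ell_0$, and $\ell_0$ depends only on $R$ and $\cC$, computably so in the effective case. The claimed bound follows.
\end{proof}

\subsection*{Counting Problems}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Both parts are proved by induction on $j$ and on the formula. Boolean combinations and formulas of $\Lambda_{j-1}$ are immediate.

(a) A path witnessing a distance atom stays within distance $r_j$ of its first vertex. In $\exists y\,(\dist(x,y)\le d\wedge\chi)$, the variable $y$ ranges over the same elements in both structures. The ball of radius $r_{j-1}$ around such an element lies within distance $r_j$ of the value of $x$. So the induction hypothesis applies to $\chi$.

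(b) An atom or distance atom with variables from both $I$ and $J$ is replaced by \emph{false}. Consider $\exists y\,(\dist(x,y)\le d\wedge\chi)$, say with $x\in I$. If the guard holds, the values of $I\cup\{y\}$ and of $J\setminus\{y\}$ are more than $r_j-d\ge r_{j-1}$ apart. Apply the induction hypothesis to $\chi$ and these two sets. Write the result as a disjunction of formulas $\alpha\wedge\beta$, where $\alpha$ uses the first set and $\beta$ the second. The desired formula is the disjunction of the formulas $\beta\wedge\exists y\,(\dist(x,y)\le d\wedge\alpha)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quantifier}]
Let $\rho=r_{j-1}$, and let $I$ be the set of free variables of $\exists y\,\psi$. Then $|I|\le k-1$. When speaking of distances, we identify variables with their values.

The existence of a witness within distance $\rho$ of $I$ is expressed by $\bigvee_{x\in I}\exists y\,(\dist(x,y)\le\rho\wedge\psi)$, which is in $\Lambda_j$. For the remaining witnesses, apply Lemma~\ref{lem:local}(b) to $I$ and $\{y\}$, and move the parts without $y$ out of the quantifier. It remains to express formulas of the form
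\[
 \theta=\exists y\,\Bigl(\alpha(y)\wedge\bigwedge_{x\in I}\dist(x,y)>\rho\Bigr),\qquad\alpha\in\Lambda_{j-1}.
\]
Let $S$ be the set defined by $\alpha$ in $\bB$. Let $I_0$ be the set of variables in $I$ that are within distance $\rho$ of $S$. We distinguish cases according to $I_0$ and to the distances up to $r_j$ between the variables of $I$. Each case is described by a $\Lambda_j$-formula.

In a fixed case, start with $J=I_0$ and $d=\rho$. While two variables of $J$ are at distance at most $4d$, remove one of them and replace $d$ by $5d$. Throughout, $d\le5^k\rho$, so $4d\le r_j-r_{j-1}$ and the case determines all these steps. At the end:
\begin{itemize}
\item every element of $S$ within distance $\rho$ of $I$ is within distance $d$ of $J$;
\item the variables of $J$ have pairwise distance greater than $4d$, and each is within distance $d$ of $S$.
\end{itemize}
We claim that $\theta$ holds if and only if
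\begin{enumerate}
\item[(i)] $\theta$ has a witness within distance $3d$ of $J$, or
\item[(ii)] $S$ has $|J|+1$ elements of pairwise distance greater than $2d$.
\end{enumerate}
If $\theta$ fails, then (i) fails. Also, $S$ is then covered by $|J|$ balls of radius $d$, so (ii) fails. Conversely, suppose that $\theta$ has a witness at distance greater than $3d$ from $J$. For each variable of $J$, choose an element of $S$ within distance $d$ of it. These elements and the witness establish~(ii). This proves the claim.

Condition (i) is a $\Lambda_j$-formula. Condition (ii) says that a certain $\Lambda_j$-formula in $|J|+1\le k$ variables is satisfiable in $\bB$. Its truth value can be read from the support.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
For $\psi\in\Lambda_j$ with $j\le q$ and a set $Z$ of variables, we construct a formula $\psi^Z\in\Lambda_j$ over the new vocabulary. Its free variables are among those of $\psi$ outside $Z$. An assignment will satisfy $\psi^Z$ in $\bB\ominus s$ if and only if $\psi$ holds in $\bB$ once the variables of $Z$ are set to $s$. We use induction on $j$ and on the formula, treating Boolean combinations componentwise.

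A relational atom is kept, replaced by an atom $Q_J$, or decided by the atomic type of $s$, according to whether none, some or all of its variables are in $Z$. An equality with a variable in $Z$ becomes \emph{true} if both sides are in $Z$, and \emph{false} otherwise. A distance atom $\gamma=(\dist(x,y)\le d)$ becomes \emph{true} if $x,y\in Z$. If exactly one of its variables is in $Z$, it becomes $C_d$ applied to the other. If neither is in $Z$, it becomes
\[
 \dist(x,y)\le d\ \vee\ \bigvee_{e=0}^{d}\bigl(C_e(x)\wedge C_{d-e}(y)\bigr),
\]
since a shortest path either avoids $s$ or passes through it.

A guarded formula $\exists y\,(\gamma\wedge\chi)$ corresponds to
\[
 \bigl(\gamma^{Z\cup\{y\}}\wedge\chi^{Z\cup\{y\}}\bigr)\ \vee\ \exists y\,\bigl(\gamma^{Z\setminus\{y\}}\wedge\chi^{Z\setminus\{y\}}\bigr).
\]
The first disjunct is in $\Lambda_j$. In the second, $\gamma^{Z\setminus\{y\}}$ has the form $\eta$ or $\gamma\vee\eta$, where $\eta$ is a Boolean combination of unary atoms. The formula $\exists y\,(\gamma\wedge\chi^{Z\setminus\{y\}})$ is in $\Lambda_j$. The formula $\exists y\,(\eta\wedge\chi^{Z\setminus\{y\}})$ is converted into $\Lambda_j$ by Lemma~\ref{lem:quantifier}, using the support of $\bB\ominus s$. This completes the construction.

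Now $\#_I\psi$ in $\bB$ is the sum, over all $Z\subseteq I$, of $\#_{I\setminus Z}\psi^Z$ in $\bB\ominus s$. For $Z=I$, the summand is understood as the value $0$ or $1$ of the Boolean constant $\psi^I$. This is the required affine map.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We reduce to connected tuples by inclusion and exclusion, as in~\cite{GS18}. An assignment to $I$ defines a graph on $I$, in which two variables are adjacent if their values are at distance at most $r_q$. For a partition $\Pi$ of $I$, let $\delta_\Pi\in\Lambda_q$ say that the blocks of $\Pi$ are the components of this graph. Call the numbers $\#_I(\psi\wedge\delta_{\{I\}})$ \emph{connected counts}.

We show by induction on $|\Pi|$ that $\#_I(\psi\wedge\delta_\Pi)$ is a computable integer polynomial in connected counts. Let $|\Pi|\ge2$, choose a block $J$, and put $\Pi'=\Pi\setminus\{J\}$. By Lemma~\ref{lem:local}(b), under $\delta_\Pi$ the formula $\psi$ is equivalent to a disjunction of mutually exclusive formulas $\alpha\wedge\beta$. Here $\alpha$ has its free variables in $J$, and $\beta$ has them in $I\setminus J$. For one disjunct, put $\chi=\alpha\wedge\delta_{\{J\}}\wedge\beta\wedge\delta_{\Pi'}$. The components of an assignment satisfying $\chi$ form $\Pi$ or a strictly coarser partition. Therefore
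\[
 \#_I(\alpha\wedge\beta\wedge\delta_\Pi)
 =\#_J(\alpha\wedge\delta_{\{J\}})\cdot\#_{I\setminus J}(\beta\wedge\delta_{\Pi'})
 -\sum_{\Pi''}\#_I(\chi\wedge\delta_{\Pi''}),
\]
where $\Pi''$ ranges over the partitions strictly coarser than $\Pi$. All terms on the right have fewer blocks, which completes the induction. Summing over $\Pi$ expresses every entry of $\tab(\bB)$ as a polynomial in connected counts.

Consider a connected count and fix $x\in I$. Suppose that an assignment satisfies $\delta_{\{I\}}$ in $\bB$ or in $\bB_i$, and that it maps $x$ into $Y_i$. All its values are then within distance $(k-1)r_q$ of $Y_i$ in $\bB$. Their balls of radius $r_q$ thus lie in $X_i$. By Lemma~\ref{lem:local}(a), the assignment satisfies $\psi\wedge\delta_{\{I\}}$ in $\bB$ if and only if it does so in $\bB_i$. Hence the connected count in $\bB$ is the sum over $i$ of the numbers $\#_I(\psi\wedge\delta_{\{I\}}\wedge Y(x))$ in $\bB_i$. This is an entry of $\sum_i\tab(\bB_i)$.
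\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the Gaifman graph of $\bA$. We may assume that it has $n\ge2$ vertices. Discard the symbols that do not occur in $\varphi$, and replace any nullary atoms by their truth values. Replace each constant by an existentially quantified variable that is required to lie in a new singleton unary relation. Add the edge relation of $G$ under the fresh symbol $E$. These steps preserve the count. Choose $k=q$, computably from $|\varphi|$, to bound both the number of variables and the quantifier rank of the resulting formula, and rename its variables into $x_1,\dots,x_k$. Put $R=kr_q$ and $\omega=\omega_{2R}(G)$.

The algorithm below is correct on all inputs. For the analysis, assume $G\in\cC$. Call a quantity \emph{bounded} if it is at most a function of $|\varphi|$ that depends only on $\cC$ and is computable in the effective case. Call a space bound \emph{small} if it has the form $O(\log|\bA|)+g\log\omega$ with $g$ bounded. The algorithm is a composition of three stages, and we show that each runs in small space.

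\emph{Stage 1: the decomposition.} Compute an $R$-decomposition of $G$ by Theorem~\ref{thm:decomposition}. Its complexity is bounded.

\emph{Stage 2: a labelled tree.} We associate a structure $\bA_t$ with universe $V_t$ to each node $t$, starting with $\bA$ at the root. For a child $t'$ of $t$, restrict $\bA_t$ to $X_{t'}$ and mark $Y_{t'}$ by a fresh unary symbol, the same for all children. Then apply $\ominus$ to the elements of $X_{t'}\setminus V_{t'}$ in increasing order. The result is $\bA_{t'}$. Insert a node for each intermediate structure.

The resulting tree has bounded depth and two kinds of nodes. At an original node, Lemma~\ref{lem:cover} gives the table from the tables of the children; a leaf has the zero table. An inserted node has one child, and Lemma~\ref{lem:delete} applies. Label each node with its kind and its vocabulary, and each inserted node also with the atomic type of the element that is deleted there. The labels have bounded size. The structures themselves are not output.

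The vocabulary of a node is determined by the kinds of its ancestors. For the atomic types, note that every relation of every structure in the tree arises from a relation of $\bA$, a core, or a relation $C_d$. It arises by restriction and by fixing some arguments to elements deleted earlier on the branch. These elements can be looked up in the decomposition whenever they are needed. If $C_d$ was created by deleting $s$ from a structure with universe $X$, then $C_d(b)$ means $\dist_{G[X]}(b,s)\le d$. The set $X$ can be read from the decomposition. So each bit of an atomic type needs either a look-up or one application of Theorem~\ref{thm:hubs}(a). This takes small space.

\emph{Stage 3: evaluation.} Let $m=k\lceil\log n\rceil+1$, and let $\mathbb P$ be the set of primes up to $m^2$. Every table entry is at most $n^k<2^m$. By Proposition~\ref{prop:primes}, an entry is determined by its residues modulo the primes in $\mathbb P$. In particular, it is nonzero if and only if one of these residues is nonzero.

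The following recursive procedure returns the table of the current node modulo a given $p\in\mathbb P$.
\begin{itemize}
\item At a leaf, return the zero vector.
\item At any other original node, call the procedure with $p$ for each child and add up the results. Apply the map $F$ of Lemma~\ref{lem:cover} modulo $p$.
\item At an inserted node, first call the procedure for the child with every $p'\in\mathbb P$ in turn, and record which entries are nonzero at least once. This gives the support of the child. Compute the affine map of Lemma~\ref{lem:delete}. Call the procedure for the child with $p$, and apply the map modulo $p$.
\end{itemize}
The current node is kept in a single global register. Parents, children and next siblings are looked up in the labelled tree, so no node is stored on the stack. A stack frame holds a bounded number of primes and residues, and a bounded number of other bits. The recursion has bounded depth. Hence the stack takes a bounded multiple of $\log m$ bits, and the stage runs in small space.

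We obtain the support of $\bA$ in the same way. Applying Lemma~\ref{lem:quantifier} from the innermost quantifiers outwards converts $\varphi$ into a $\Lambda_q$-formula that is equivalent to it in $\bA$. If $\varphi$ is a sentence, this is its truth value. Otherwise $|\varphi(\bA)|$ is an entry of $\tab(\bA)$. We produce its residues modulo all $p\in\mathbb P$ and convert them to binary with one more logspace composition~\cite{CDL01,HAB02}.

\emph{The final bound.} The total space is at most $c_0\log|\bA|+g\log(2\wcol_{2R}(G)\log n)$, where $c_0$ is absolute and $g\ge1$ is a bounded integer. Apply Proposition~\ref{prop:sparse}(a) with radius $2R$ and $\varepsilon=1/g$. It gives a bounded $a$ with
\[
 g\log\wcol_{2R}(G)\le g\log a+\log n .
\]
Moreover, $\log x\le x$ for $x=(\log n)/g$ gives $g\log\log n\le g\log g+\log n$. Hence the space is at most $f(|\varphi|)+(c_0+2)\log|\bA|$, with $f$ as claimed.
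\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:problems}]
The functions in (a) count the satisfying assignments of a conjunction of atoms. For (b), count the injective $k$-tuples with the relevant first-order property. Then divide by the number of automorphisms of the pattern, or by $k!$ in the case of dominating sets.

For (c), the case $k=0$ is trivial. For a fixed-point-free permutation $\sigma$ of $\{1,\dots,k\}$, let $n_\sigma$ be the number of injective tuples $(v_1,\dots,v_k)$ with $a_{v_i,v_{\sigma(i)}}=1$ for all $i$. Theorem~\ref{thm:main} computes $n_\sigma$. A permutation $\pi$ that moves exactly $k$ points, together with one of the $k!$ enumerations $v_1,\dots,v_k$ of these points, determines a unique $\sigma$ with $\pi(v_i)=v_{\sigma(i)}$. The two permutations have the same sign. Therefore
\[
 \pdet(A,k)=\frac1{k!}\sum_\sigma\sign(\sigma)\,n_\sigma .
\]
The final arithmetic in (b) and (c) needs a constant number of logspace compositions.
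\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For some $r$, the class $\cC$ contains subdivisions of arbitrarily large cliques with at most $r$ subdivision vertices per edge. Colour each clique edge by its number of subdivision vertices. By Ramsey's theorem and closure under subgraphs, there is a fixed $d\le r$ such that $\cC$ contains every graph with each of its edges subdivided exactly $d$ times (compare~\cite{DKT13}).

Take an instance of $\Reach$ with digraph $(V,E)$, vertices $s$ and $t$, and $k\ge1$. The case $k=0$ is trivial. Form the digraph on $V\times\{0,\dots,k\}$ with an arc from $(u,i)$ to $(v,i+1)$ for each $(u,v)\in E$ and $i<k$. Subdivide every arc $d$ times. The underlying graph lies in $\cC$. Its directed walks of length $k'=k(d+1)$ from $(s,0)$ to $(t,k)$ correspond bijectively to the $s$-$t$-walks of length $k$ in the original instance. This is a para-logspace parsimonious reduction.

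The new graph has layers $0,\dots,k'$. Forget the directions, and colour each vertex of an inner layer by its layer. Give colour $0$ only to $(s,0)$ and colour $k'$ only to $(t,k)$. The same walks now correspond to the homomorphisms from the coloured path with $k'+1$ vertices. These homomorphisms are the satisfying assignments of a conjunction of atoms. This proves the three hardness claims. Membership in $\betaL$ is inherited from the unrestricted problems.

If one of the three problems is $\paraL$-computable on $\cC$, composition with the reductions shows that every function in $\betaL$ is $\paraL$-computable. After adding a loop at $t$, an $s$-$t$-path of length at most $k$ exists if and only if the value of $\Reach$ is positive. The last assertion therefore follows from~\cite{CEM19}.
\end{proof}

\end{document}
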